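\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\boldsymbol{\mathcal A}}
\newcommand{\uu}{{\bf u}}
\newcommand{\f}{{\bf f}}
\newcommand{\G}{{\bf G}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Undecidability of $L^p$-contractivity]{Undecidability of $L^p$-contractivity for parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic systems coupled at zero and first order in $L^p(\R^d;\R^m)$. For constant coefficients and $p\in\{1,2,+\infty\}$, contractivity is equivalent to an algebraic condition. We prove that no such condition exists for any other $p$. For rational $p$ the problem is then algorithmically undecidable, already for $D_t\uu=\uu''+B\uu'+C\uu$ on the line with integer matrices of a fixed size. The same holds, in high dimension, for strongly elliptic systems without lower order terms. Quasi-contractivity of systems with unbounded symmetric coefficients is undecidable as well.
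\end{abstract}

\maketitle

\section{Introduction}

Much of the $L^p$-theory of parabolic systems $D_t\uu=\A\uu$ rests on the estimate
\begin{equation}\label{qc}
\|\G(t)\f\|_p\le e^{\gamma t}\|\f\|_p,\qquad t>0,
\end{equation}
for the solution operator. When the coefficients are unbounded, this is the usual way to show that $L^p$ is preserved at all. Angiuli, Lorenzi and Pallara \cite{ALP} proved \eqref{qc} for systems with scalar diffusion, coupled through symmetric drift and potential matrices, under pointwise conditions on the coefficients. Further sufficient conditions, also for strongly coupled systems, are in \cite{ALMR,ALM1,ALM2}.

One would like a condition on the coefficients which is also necessary. The first case to settle is that of constant $m\times m$ matrices and $\gamma=0$, for the operators
\begin{equation}\label{first}
\A\uu=\Delta\uu+\sum_{i=1}^dB_iD_i\uu+C\uu
\end{equation}
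and
\begin{equation}\label{second}
\A\uu=\sum_{i,j=1}^dA_{ij}D_{ij}\uu .
\end{equation}

Several criteria are known. For $p=2$ it suffices to take the Fourier transform. For $p=+\infty$, and by duality for $p=1$, the problem was solved by Kresin and Maz'ya \cite{KM}. In the real case, their condition for \eqref{first} is that $\sum_i(\langle B_i\eta,\eta\rangle^2-|B_i^*\eta|^2)\ge4\langle C\eta,\eta\rangle$ for all unit vectors $\eta$. For $1<p<+\infty$, Cialdea and Maz'ya found algebraic criteria for scalar operators with constant complex coefficients, lower order terms included \cite{CM05}, for the systems $\sum_iD_i(A_iD_i)$ and the planar Lam\'e system \cite{CM06}, and for first order systems \cite{CM18}; see the survey \cite{CM21}. Thus, on the line, both $AD^2$ and $BD+C$ are understood. The scalar criterion led to the notion of $p$-ellipticity \cite{CD,DP}. For systems, Dindo\v s, Li and Pipher \cite{DLP} place the corresponding integral inequality between a necessary and a sufficient pointwise condition.

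The aim of this paper is to show that these results cannot be completed to a general criterion. Let $1<p<+\infty$, $p\neq2$. For a suitable $m$ and every $d\ge1$, the $L^p$-contractive operators \eqref{first} do not form a semialgebraic set (Theorem \ref{th1}). Hence they cannot be described by polynomial inequalities and quantifiers over finitely many real variables, as all the criteria above are. Allowing exponentials and logarithms does not help. If $p$ is rational, no algorithm recognises these operators, whereas for $p=1,2,+\infty$ one exists by Tarski's theorem.

We then consider operators with unbounded coefficients which satisfy the standing hypotheses of \cite{ALP}, and prove that the validity of \eqref{qc} for some $\gamma$ is undecidable (Theorem \ref{th2}). Finally, we obtain the conclusions of Theorem \ref{th1} for the operators \eqref{second}, provided that $d\ge2+2p/\sqrt{p-1}$ (Theorem \ref{th3}).

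The starting point is an identity, valid only for $p\ne2$, by which the $L^p$-energy of \eqref{first} measures how far $\uu/|\uu|$ is from solving a linear equation $w'=Tw$. Here the matrix $T$ is arbitrary. The constraint $|w|=1$ makes this equation nonlinear, and we show that its approximate solutions can encode any Diophantine equation (Theorem \ref{key}).

The idea of forcing a parameter to be an integer by means of differential equations goes back at least to Adler \cite{Ad}. Hilbert's tenth problem was used to prove the undecidability of inequalities by Hatami and Norine \cite{HN}. One step of our construction uses sets of the kind called mediated by Reznick \cite{Re}. For the Lyapunov stability of nonlinear ordinary differential equations, the analogues of our two conclusions are due to Arnold \cite{Ar} and Korda \cite{Ko}.

The size $m$ that we obtain is very large. We leave open the cases of small $m$, of \eqref{first} with constant symmetric $B_i$, and of \eqref{second} with $2\le d<2+2p/\sqrt{p-1}$.

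Theorem \ref{key} is stated in Section 2 and applied in Sections 3--5. Its proof occupies Section 6 and the Appendix.

\subsection*{Notations}
We work in $\C^m$, with Hermitian product $\langle\cdot,\cdot\rangle$ and unit sphere $\Sp$. Results for real systems follow by identifying $\C^m$ with $\R^{2m}$, and $dF$ denotes the real differential of $F$. A matrix is \emph{rational} (resp.\ \emph{integer}) if its entries are in $\mathbb Q(i)$ (resp.\ $\Z[i]$). A \emph{bump} is a nonnegative, nonzero, compactly supported function whose positive powers are all smooth. We set $\N=\{1,2,\dots\}$. The constants implied by $\lesssim$ and $O(\cdot)$ never depend on the integer $N$ introduced in Theorem \ref{key}, except in the proof of part (a) of that theorem.

\section{Preliminary results}

Let $1<p<+\infty$ and set
\[
E_p(\A,\uu)=-\Re\int\langle\A\uu,\uu\rangle|\uu|^{p-2}dx .
\]
All such integrals are taken over $\{\uu\ne0\}$. Let $\A$ be as in \eqref{first}, or as in \eqref{second} with the Legendre condition $\Re\sum\langle A_{ij}U_j,U_i\rangle>0$ for $U\ne0$. Then $\A$ generates a strongly continuous semigroup in $L^p(\R^d;\C^m)$, and $C_c^\infty$ is a core. By the Lumer--Phillips theorem this semigroup is contractive if and only if $E_p(\A,\uu)\ge0$ for all $\uu\in C_c^\infty$. In this case we call $\A$ \emph{$L^p$-contractive}.

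Where $\uu\ne0$ we write
\begin{equation}\label{UV}
\omega=\frac{\uu}{|\uu|},\quad g=\frac{D|\uu|}{|\uu|},\quad U=D\omega+\omega\otimes g,\quad V=D\omega+(p-1)\omega\otimes g,
\end{equation}
so that $D\uu=|\uu|U$ and $D(|\uu|^{p-2}\uu)=|\uu|^{p-1}V$. The following standard lemma justifies all our integrations by parts.

\begin{lem}\label{parts}
Let $\uu$ be of class $C^2$ in a closed ball and vanish on its boundary. Then $|\uu|^{p-2}|D\uu|^2$ is integrable. If $Y$ is a $C^1$ vector field on $\{\uu\ne0\}$ with integrable divergence and $|Y|\lesssim|\uu|^{p-1}(|\uu|+|D\uu|)$, then $\int\dv Y\,dx=0$.
\end{lem}

\begin{proof}
The first claim is clear if $p\ge2$. If $p<2$ and $\eta>0$, then
\[
(p-1)\int(|\uu|^2+\eta)^{\frac p2-1}|D\uu|^2dx\le-\Re\int\langle\Delta\uu,\uu\rangle(|\uu|^2+\eta)^{\frac p2-1}dx,
\]
and we apply Fatou's lemma. For the second claim, multiply $Y$ by $\theta(|\uu|/\eta)$, where $\theta$ is smooth, vanishes in $[0,1]$ and equals $1$ in $[2,+\infty)$. The term containing $\theta'$ is controlled by the integral of $|\uu|^{p-2}(|\uu|+|D\uu|)|D\uu|$ over $\{\eta\le|\uu|\le2\eta\}$, which tends to $0$ with $\eta$.
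\end{proof}

We fix once and for all a recursively enumerable set $\cS\subset\N$ which is not recursive. All our results follow from the next theorem, which does not involve $p$.

\begin{thm}\label{key}
There exist $m\in\N$, $c_0>0$, a rational $\lambda>0$ and $m\times m$ matrices $T=T(\tau)$, $R=R(\tau)$ with the following properties. Their entries belong to $\mathbb Q(i)(\tau)$ and have no poles in $[0,1]$. The form $\rr(w)=\langle Rw,w\rangle$ satisfies $\rr(e^{tT}w)=e^{i\lambda t}\rr(w)$. Moreover, let $\tau=1/N$ with $N\in\N$.
\begin{enumerate}[\rm(a)]
\item If $N\in\cS$, then for any $K>0$ there are a smooth curve $w:\R\to\Sp$ and a bump $\varphi$ such that
\begin{equation}\label{yes}
\int_\R\varphi\varphi'\Re\rr(w)\,dx>K\int_\R\big(\varphi'^2+\varphi^2|w'-Tw|^2\big)dx .
\end{equation}
\item If $N\notin\cS$, then there is a real function $F\in C^1(\C^m)$ such that
\begin{equation}\label{no}
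dF(w)Tw\ge c_0\big(F(w)^2+|dF(w)|^2+|\rr(w)|^2\big),\qquad w\in\Sp .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}\label{scale}
Estimate \eqref{no} implies $|F|+|dF|\lesssim1$ on $\Sp$. For any rational $\sigma>0$, the theorem remains true with $(\sigma T,\sigma\lambda,\sigma c_0)$ in place of $(T,\lambda,c_0)$; in (a) one changes $x$ into $\sigma x$. So we may take $T$ as small as we like, uniformly in $\tau\in[0,1]$.
\end{rmk}

An expansion of the real field is \emph{o-minimal} if its definable subsets of $\R$ are finite unions of points and intervals. Examples are the real field itself, whose definable sets are the semialgebraic ones, and the real field with the exponential function; see \cite{vdD}.

\section{Systems coupled at zero and first order}

\begin{thm}\label{th1}
There exists $m\in\N$ such that the following properties hold for any $d\ge1$ and $p\in(1,+\infty)\setminus\{2\}$.
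\begin{enumerate}[\rm(i)]
\item If $p$ is rational, no algorithm decides whether an operator \eqref{first} with integer $m\times m$ coefficients is $L^p$-contractive.
\item The set of the coefficients of the $L^p$-contractive operators \eqref{first} is not semialgebraic, nor is it definable in any o-minimal expansion of the real field.
\end{enumerate}
Both statements remain true if one considers only $L^2$-contractive operators, and for real systems of size $2m$.
\end{thm}

\begin{proof}
Let $S=(R+R^*)/2$, let $\delta>0$, and set $\A=\Delta+BD_1+C$, where
\begin{equation}\label{BC}
B=\frac{2}{p-2}\big(T+(p-1)T^*-\delta S\big),\qquad C=-T^*T .
\end{equation}
We claim that, for a rational $\delta$ independent of $N$, the operator corresponding to $\tau=1/N$ is $L^p$-contractive if and only if $N\notin\cS$.

Let first $d=1$, and let $\uu$ be as in Lemma \ref{parts}. For any matrix $M$,
\[
|\uu|^{p-2}\langle M\uu',\uu\rangle=|\uu|^p\big(\langle M\omega',\omega\rangle+g\langle M\omega,\omega\rangle\big).
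\]
Integrating the derivative of $|\uu|^p\Re\langle M\omega,\omega\rangle$ gives
\[
\int|\uu|^p\Re\big(\langle(M+M^*)\omega',\omega\rangle+pg\langle M\omega,\omega\rangle\big)dx=0 .
\]
Using this with $M=T$ and $M=S$, we find
\[
\Re\int|\uu|^{p-2}\langle B\uu',\uu\rangle dx=\int|\uu|^p\big(2\Re\langle\omega',T\omega\rangle+\delta g\Re\rr(\omega)\big)dx .
\]
Since $\Re\langle U,V\rangle=|\omega'|^2+(p-1)g^2$, it follows that
\begin{equation}\label{identity}
E_p(\A,\uu)=\int|\uu|^p\big(|\omega'-T\omega|^2+(p-1)g^2-\delta g\Re\rr(\omega)\big)dx .
\end{equation}

Let $N\notin\cS$. Integrating the derivative of $|\uu|^pF(\omega)$, we get
\[
\int|\uu|^pdF(\omega)T\omega\,dx=-\int|\uu|^p\big(pgF(\omega)+dF(\omega)(\omega'-T\omega)\big)dx .
\]
By \eqref{no} and Young's inequality,
\[
4c_0^2\int|\uu|^p|\rr(\omega)|^2dx\le\int|\uu|^p\big(p^2g^2+|\omega'-T\omega|^2\big)dx .
\]
Hence \eqref{identity} is nonnegative if $\delta$ is small in terms of $p$ and $c_0$. We fix such a $\delta$.

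Let $N\in\cS$ and take $\uu=\varphi^{2/p}w$, with $\varphi$ and $w$ as in \eqref{yes}. Then $|\uu|^p=\varphi^2$, $\omega=w$ and $g=2\varphi'/(p\varphi)$. So \eqref{identity} is negative if $K$ is large.

If $d>1$, the terms $D_{jj}$ with $j\ge2$ give a nonnegative contribution to $E_p$. For the functions $\uu(x_1)\varphi_0(x_2/L,\dots,x_d/L)$, with $\varphi_0$ a bump, this contribution is negligible as $L\to+\infty$. The claim is proved.

If $p$ is rational, then $B$ and $C$ are rational and computable from $N$. A dilation replaces them by $jB$ and $j^2C$, which are integer for a suitable $j\in\N$. As $\cS$ is not recursive, (i) follows.

For any $p$, the curve $\tau\mapsto(B,C)$ is semialgebraic. Both $\cS$ and $\N\setminus\cS$ are infinite, so the set of $\tau\in[0,1]$ for which $\A$ is $L^p$-contractive is not a finite union of points and intervals. This proves (ii).

Finally, $B$ and $2T^*$ have the same skew-Hermitian part, so that $E_2(\A,\uu)\ge\|D_1\uu-T\uu\|_2^2$. Thus all the operators used above are $L^2$-contractive.
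\end{proof}

\section{Systems with unbounded coefficients}

In this section all matrices are real. Let $\A=\sum D_i(q_{ij}D_j)+\sum B_iD_i+C$ have smooth coefficients, with $Q=[q_{ij}]$, $B_i$, $C$ symmetric and $Q$ uniformly positive definite. In the autonomous case, Hypotheses 2.2 of \cite{ALP} are satisfied if there are a constant $K$ and a positive function $\phi\in C^2(\R^d)$, tending to $+\infty$ at infinity, such that for all unit vectors $\eta$
\begin{gather}
\sum_{i,j}(Q^{-1})_{ij}\big(\langle B_i\eta,\eta\rangle\langle B_j\eta,\eta\rangle-\langle B_i\eta,B_j\eta\rangle\big)\ge4\langle C\eta,\eta\rangle,\label{H1}\\
\dv(QD\phi)+\sum_i\langle B_i\eta,\eta\rangle D_i\phi\le K\phi .\label{H2}
\end{gather}
By \cite[Prop.~2.6]{ALP}, for $\f\in C_b$ the Cauchy problem then has a unique bounded classical solution $\G(t)\f$, and $\|\G(t)\f\|_\infty\le\|\f\|_\infty$. This solution is the pointwise limit of the solutions $\uu_n$ of the Cauchy--Dirichlet problems in the balls of radius $n$, which satisfy the same bound.

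We consider in $\R^2$ the operators
\begin{equation}\label{unb}
\begin{split}
\A&=(1+x_2^2)(\A_1-\kappa)+D_{22}-p\kappa\big(x_2+\tfrac13x_2^3\big)D_2,\\
\A_1&=D_{11}+e^{x_1\Omega}B_0e^{-x_1\Omega}D_1+e^{x_1\Omega}C_0e^{-x_1\Omega}.
\end{split}
\end{equation}
Here $B_0,C_0$ are symmetric, $\Omega$ is skew-symmetric and $\kappa\ge|B_0|^2/4+|C_0|$. They satisfy \eqref{H1}, and \eqref{H2} with $\phi(x)=(1+x_1^2)^{1/2}+x_2^2$.

\begin{thm}\label{th2}
Let $p\in(1,+\infty)\setminus\{2\}$ be rational. No algorithm decides, given $\kappa\in\N$ and rational $2m\times2m$ matrices $\Omega,B_0,C_0$ as above, whether there is $\gamma\in\R$ such that \eqref{qc} holds for the operator \eqref{unb} and all $\f\in C_c^\infty(\R^2;\R^{2m})$.
\end{thm}

\begin{proof}
Regard the matrices \eqref{BC}, with $\tau=1/N$, as real matrices. Set $\Omega=(B-B^*)/4$, let $B_0$ and $C_0$ be the symmetric parts of $B$ and of $\Omega^2-B\Omega+C$, and choose an admissible $\kappa$. Conjugating $D^2+BD+C$ by the orthogonal matrices $e^{x_1\Omega}$ gives $\A_1$ plus a skew-symmetric potential. Hence
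\[
E_p(\A_1,e^{x_1\Omega}\uu)=E_p(D^2+BD+C,\uu).
\]
The two terms of \eqref{unb} containing $\kappa$ give opposite contributions to $E_p$. Therefore
\begin{equation}\label{split}
E_p(\A,\uu)=\int(1+x_2^2)E_p(\A_1,\uu(\cdot,x_2))dx_2+\int E_p(D^2,\uu(x_1,\cdot))dx_1
\end{equation}
for $\uu$ as in Lemma \ref{parts}.

If $N\notin\cS$, the proof of Theorem \ref{th1} shows that \eqref{split} is nonnegative. Then $\|\uu_n(t,\cdot)\|_p$ is nonincreasing, and Fatou's lemma gives \eqref{qc} with $\gamma=0$.

Conversely, assume \eqref{qc}. For $\f\in C_c^\infty$, passing to the limit in the Dirichlet problems gives $\G(t)\f-\f=\int_0^t\G(s)\A\f\,ds$. Multiply by $t^{-1}|\f|^{p-2}\f$, integrate and let $t\to0^+$. By H\"older's inequality, $E_p(\A,\f)\ge-\gamma\|\f\|_p^p$. If $N\in\cS$, there is ${\bf v}\in C_c^\infty(\R;\R^{2m})$ with $E_p(\A_1,{\bf v})<0$. For $\f={\bf v}(x_1)\varphi_0(x_2-L)$, with $\varphi_0$ a bump, \eqref{split} tends to $-\infty$ as $L\to+\infty$, while $\|\f\|_p$ is constant. Hence $N\notin\cS$.
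\end{proof}

\section{Strongly coupled systems}

The operators \eqref{second} have no lower order terms. We make such terms appear by passing to the variable $\log|x|$.

\begin{thm}\label{th3}
Let $p\in(1,+\infty)\setminus\{2\}$ and $d\ge2+2p/\sqrt{p-1}$. Then statements {\rm(i)} and {\rm(ii)} of Theorem \ref{th1} hold for the operators \eqref{second} of size $2m(d^2+1)$ which satisfy the Legendre condition, and for real systems of twice this size.
\end{thm}

\begin{proof}
Set $a=(d-2)/p$ and $b=(p-1)a$. Then $a+b=d-2$, $a\ne b$ and $ab\ge4$; in particular $d\ge7$.

\emph{Step 1: model maps.}
The unknown takes values in the space of the families $\omega=((\omega_{jl})_{j,l=1}^d,\omega_0)$ of vectors of $\C^{2m}$. Given $2m\times m$ matrices $G_0,G_2$ and a unit vector $n\in\R^d$, set
\[
\Phi(n)w=((n_jn_lG_2w)_{j,l},G_0w),\qquad w\in\C^m .
\]
For $c\in\R$, let $U^c(n,w)$ be the Jacobian at $x=n$ of the map $|x|^{-c}\Phi(x/|x|)|x|^Tw$. With $X_c=(c+2)I-T$, its entries are
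\[
U^c_{jl,i}=(\delta_{ij}n_l+\delta_{il}n_j)G_2w-n_in_jn_lG_2X_cw,\qquad U^c_{0,i}=-n_iG_0(X_c-2)w .
\]
They are linear functions of the tensor $n^{\otimes3}\otimes w$, whose trace is $n\otimes w$. So $U^c[\Theta]$ is defined by linearity for every symmetric $3$-tensor $\Theta$ with entries in $\C^m$. The pairs $(U^a(n,w),U^b(n,w))$ span the space $\Gamma$ of all pairs $(U^a[\Theta],U^b[\Theta])$. Note that
\begin{equation}\label{diff}
(U^a[\Theta]-U^b[\Theta])_{jl,i}=(b-a)G_2\Theta_{ijl}.
\end{equation}

Let $H_0,H_2,L$ be Hermitian $2m\times2m$ matrices. Let $H$ act as $H_2$ on each $\omega_{jl}$ and as $H_0$ on $\omega_0$. We introduce the Hermitian forms
\begin{gather*}
\mathcal N(U,V)=\sum_{i,j,l}\big(\langle LU_{jl,i},V_{il,j}\rangle-\langle LU_{jl,j},V_{il,i}\rangle\big),\\
\alpha(U,V)=b\langle HU,V\rangle-\mathcal N(U,V),\qquad\beta(U,V)=a\langle HU,V\rangle-\mathcal N(U,V).
\end{gather*}
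Observe that $\mathcal N(\omega\otimes g,\omega\otimes g)=0$ for $g\in\R^d$. Put $P_j=G_j^*H_jG_j$, $\Lambda=G_2^*LG_2$ and $t=n\cdot\tilde n$. Contracting the indices, we obtain
\begin{align*}
\langle HU^c(n,w),U^c(\tilde n,\tilde w)\rangle&=\langle(t^3X_c^*P_2X_c+tM_c)w,\tilde w\rangle,\\
\mathcal N(U^c(n,w),U^c(\tilde n,\tilde w))&=\langle(t^3X_c^*\Lambda X_c+tM_c')w,\tilde w\rangle,
\end{align*}
where
\begin{align*}
M_c&=2(d+1)P_2-2(P_2X_c+X_c^*P_2)+(X_c-2)^*P_0(X_c-2),\\
M_c'&=-(d-1)(d+2)\Lambda+(d-1)(\Lambda X_c+X_c^*\Lambda)-X_c^*\Lambda X_c .
\end{align*}
Hence $\alpha(U,U)=\beta(V,V)$ for all $(U,V)\in\Gamma$, provided that
\begin{equation}\label{lin}
X_a^*(bP_2-\Lambda)X_a=X_b^*(aP_2-\Lambda)X_b,\qquad bM_a-M_a'=aM_b-M_b' .
\end{equation}

\emph{Step 2: choice of the matrices.}
We regard \eqref{lin}, together with $P_0+P_2=\Xi$, as a linear system for the Hermitian matrices $P_0,P_2,\Lambda$. If $T=0$, after division by $b-a$ the equations \eqref{lin} become
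\[
\Lambda=\ell P_2,\qquad abP_0=(2d-6)P_2+(d-4)\Lambda,\qquad\text{where }\ \ell=\frac{ab-4}{d+2}.
\]
So the system is uniquely solvable, and for $\Xi=I$ the matrices $P_0,P_2$ are positive multiples of $I$. By Remark \ref{scale} we may assume that it is uniquely solvable for all $\tau\in[0,1]$, with solution operator as close as we like to the one for $T=0$.

Let $(P_0^0,P_2^0,\Lambda^0)$ be the solution for $\Xi=I$. Let $(P_0^1,P_2^1,\Lambda^1)$ be the solution when $\Xi$ is the matrix of the Hermitian form
\[
s(w)=-\Re\frac{\rr(w)}{d-2+i\lambda}.
\]
This form satisfies
\begin{equation}\label{s}
ds(w)Tw+(d-2)s(w)=-\Re\rr(w),\qquad|s(w)|+|ds(w)Tw|\lesssim|\rr(w)| .
\end{equation}
Choose $G_j$ with $G_j^*G_j=P_j^0$, so that $\Phi(n)$ is an isometry, and let $G_j^+=(P_j^0)^{-1}G_j^*$. For $\delta>0$ set
\[
H_j=I+\delta(G_j^+)^*P_j^1G_j^+,\qquad L=\ell I+(G_2^+)^*(\Lambda^0+\delta\Lambda^1-\ell P_2^0)G_2^+ .
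\]
Then $P_j=P_j^0+\delta P_j^1$ and $\Lambda=\Lambda^0+\delta\Lambda^1$, so \eqref{lin} holds. Moreover $\langle H\omega,\omega\rangle=|\omega|^2+\delta\hat s(\omega)$, where the Hermitian form $\hat s$ does not depend on $\delta$ and $\hat s(\Phi(n)w)=s(w)$.

We have $0\le\ell<\min\{a,b\}$, and $\mathcal N(U,U)\le\ell|U|^2$ when $L=\ell I$. Therefore $\alpha$ and $\beta$ are uniformly positive definite if $T$ and $\delta$ are small. We now fix the size of $T$. The implied constants below are independent of small $\delta$.

\emph{Step 3: the operator.}
By Step 1, $\Gamma$ is the graph of an isometry $J$ from a subspace endowed with $\alpha$ into the whole space endowed with $\beta$. Extend $J$ by zero on the $\alpha$-orthogonal complement, and let $U^\perp$ be the component of $U$ in this complement. The form
\begin{align*}
\mathcal Q(U,V)&=\alpha(U,U)+\beta(V,V)-2\Re\beta(JU,V)\\
&=\alpha(U^\perp,U^\perp)+\beta(V-JU,V-JU)
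\end{align*}
is comparable with $\varrho^2$, where $\varrho$ is the distance of $(U,V)$ from $\Gamma$. We define the coefficients of $\A$ by
\[
\sum_{i,j}\langle A_{ij}U_j,V_i\rangle=\mathbb A(U,V):=(a+b)\langle HU,V\rangle-2\mathcal N(U,V)-2\beta(JU,V).
\]
For all $U$ and $V$,
\[
\Re\mathbb A(U,V)=\mathcal Q(U,V)+\Re\langle H(V-U),bU-aV\rangle+\mathcal N(V-U,V-U).
\]
In particular $\Re\mathbb A(U,U)=\mathcal Q(U,U)$. This is positive for $U\neq0$ by \eqref{diff}, so the Legendre condition holds. If $U,V$ are given by \eqref{UV}, then $V-U=(p-2)\omega\otimes g$ and $bU-aV=a(p-2)D\omega$. Hence
\begin{equation}\label{identity2}
E_p(\A,\uu)=\int|\uu|^p\Big(\mathcal Q(U,V)+\frac{a(p-2)^2\delta}{2}\,g\cdot D[\hat s(\omega)]\Big)dx .
\end{equation}

\emph{Step 4: the case $N\in\cS$.}
With $t=\log|x|$ and $n=x/|x|$, take
\[
\uu(x)=\varphi(t)^{2/p}|x|^{-a}\Phi(n)w(t).
\]
Then $|\uu|^p|x|^{-2}dx=\varphi^2dt\,dn$ and $|x|g=(2\varphi'/(p\varphi)-a)n$. Also, $|x|(U,V)$ differs from $(U^a(n,w),U^b(n,w))$ by $O(|w'-Tw|+|\varphi'|/\varphi)$. Let $\mathcal E$ be the integral on the right-hand side of \eqref{yes}. It follows that $\int|\uu|^p\mathcal Q\,dx\lesssim\mathcal E$. Up to the area of the unit sphere of $\R^d$, the integral $\int|\uu|^pg\cdot D[\hat s(\omega)]dx$ equals
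\begin{align*}
\int\Big(\frac2p\varphi\varphi'-a\varphi^2\Big)s(w)'dt&=\frac2p\int\varphi\varphi'\big(s(w)'+(d-2)s(w)\big)dt\\
&=-\frac2p\int\varphi\varphi'\Re\rr(w)\,dt+O(\mathcal E),
\end{align*}
by \eqref{s}. So \eqref{identity2} is negative if $K$ is large in \eqref{yes}.

\emph{Step 5: the case $N\notin\cS$.}
Let $\uu\in C_c^\infty$ be arbitrary. We first show that at each point of $\{\uu\neq0\}$ the pair $(\omega,D\omega)$ is close to that of a model map.

Write $g=-a\mu n$ with $\mu\ge0$ and $|n|=1$, so that $U-V=(b-a)\mu\,\omega\otimes n$. Let $\Theta$ correspond to the point of $\Gamma$ nearest to $(U,V)$. By \eqref{diff}, the contraction of $\Theta$ with any unit vector orthogonal to $n$ is $O(\varrho)$. As $\Theta$ is symmetric, $\Theta=n^{\otimes3}\otimes\tilde w+O(\varrho)$ for some $\tilde w$. Since $U^c(n,\tilde w)=U^0(n,\tilde w)-c\,\Phi(n)\tilde w\otimes n$, we get
\[
\mu\omega=\Phi(n)\tilde w+O(\varrho),\qquad D\omega=U^0(n,\tilde w)+O(\varrho).
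\]
Set $v=G_0^+\omega_0$ and write $v=|v|w$ with $w\in\Sp$ (a fixed vector if $v=0$). Then $|\tilde w|=\mu+O(\varrho)$ and $\mu v=\tilde w+O(\varrho)$. Thus
\begin{equation}\label{near}
\begin{gathered}
\mu|v|=\mu+O(\varrho),\qquad\mu\omega=\mu\Phi(n)w+O(\varrho),\\
D\omega=\mu U^0(n,w)+O(\varrho).
\end{gathered}
\end{equation}
Consequently, a bilinear expression in $(\omega,D\omega)$ equals $\mu$ times its value for the map $\Phi(x/|x|)|x|^Tw$ at $x=n$, up to $O(\varrho)$. A quadratic expression in $D\omega$ equals $\mu^2$ times its value for that map, up to $O(\mu\varrho+\varrho^2)$. Applying this to $D|\omega|^2=0$, to $Dv$ and to $D[\hat s(\omega)]$, and using \eqref{s}, we find
\begin{gather}
\mu\Re\langle Tw,w\rangle=O(\varrho),\qquad Dv=\mu\,Tw\otimes n+O(\varrho),\label{n1}\\
\mu|\hat s(\omega)|+|D[\hat s(\omega)]|\lesssim\mu|\rr(w)|+\varrho .\label{n2}
\end{gather}

Next, set $v_{jl}=G_2^+\omega_{jl}$ and consider the vector field
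\[
W_i=\Re\sum_{j,l}\big(\langle v_{il},D_jv_{jl}\rangle-\langle v_{jl},D_jv_{il}\rangle\big).
\]
The second derivatives cancel in $\dv W$, which is therefore a quadratic form in $D\omega$. For the model map, $W=(d-1)\big||x|^Tw\big|^2x/|x|^2$. Taking \eqref{n1} into account, we obtain
\begin{equation}\label{W}
W=(d-1)\mu n+O(\varrho),\qquad\dv W=(d-1)(d-2)\mu^2+O(\mu\varrho+\varrho^2).
\end{equation}
Since $ap=d-2$, this gives $\dv(|\uu|^pW)=|\uu|^pO(\mu\varrho+\varrho^2)$. By Lemma \ref{parts}, for any $C^1$ function $\Psi$,
\begin{equation}\label{flux}
\Big|\int|\uu|^pW\cdot D[\Psi(\omega)]dx\Big|\lesssim\int|\uu|^p|\Psi(\omega)|(\mu\varrho+\varrho^2)dx .
\end{equation}
These integrals are finite, because $\mu+\varrho\lesssim|D\uu|/|\uu|$.

We first take $\Psi(\omega)=|v|^2F(v/|v|)$, which is of class $C^1$. Let $h=|F(w)|+|dF(w)|\lesssim1$. Then $|\Psi(\omega)|\lesssim h$, and \eqref{near}, \eqref{n1} and \eqref{W} yield
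\[
W\cdot D[\Psi(\omega)]=(d-1)\mu^2dF(w)Tw+O(h\mu\varrho+\varrho^2).
\]
By \eqref{no} and \eqref{flux},
\[
\int|\uu|^p\mu^2(h^2+|\rr(w)|^2)dx\lesssim\int|\uu|^p(h\mu\varrho+\varrho^2)dx .
\]
Young's inequality then gives $\int|\uu|^p\mu^2|\rr(w)|^2dx\lesssim\int|\uu|^p\varrho^2dx$.

Now we take $\Psi=\hat s$. As $g=-aW/(d-1)+O(\varrho)$, estimates \eqref{n2} and \eqref{flux} give
\[
\Big|\int|\uu|^pg\cdot D[\hat s(\omega)]dx\Big|\lesssim\int|\uu|^p\big(\mu|\rr(w)|\varrho+\varrho^2\big)dx\lesssim\int|\uu|^p\mathcal Q(U,V)dx .
\]
So \eqref{identity2} is nonnegative for a small rational $\delta$ independent of $N$.

\emph{Step 6: conclusion.}
We have proved that $\A$ is $L^p$-contractive if and only if $N\notin\cS$. If $p$ is rational, so are the matrices $P_j^0$. Rational matrices $G_j$ are computed by diagonalising $P_j^0$ by congruence and writing each diagonal entry as a sum of four rational squares. Then the $A_{ij}$ are rational and computable from $N$, and a positive multiple of $\A$ has integer coefficients. This proves (i).

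For (ii), let $G_j$ be $(P_j^0)^{1/2}$ completed by zero rows. Then $\A$ depends semialgebraically on $\tau$, and we argue as in Theorem \ref{th1}.
\end{proof}

\begin{rmk}
The integral $p$-ellipticity of \cite{DLP} is used through the inequality $E_p(\A,\uu)\ge c\int|\uu|^{p-2}|D\uu|^2dx$, with some $c>0$. An operator $\A$ as in Theorem \ref{th3} is $L^p$-contractive if and only if $\A+\eta\Delta$ has this property for every $\eta>0$. Hence, for $p$, $d$ and the size as in that theorem, this property has no algebraic characterisation either.
\end{rmk}

\section{Proof of Theorem \ref{key}}

If an orbit of $w'=Tw$ stays on $\Sp$, all the oscillating terms of $|e^{tT}w|^2$ must vanish. The norm can therefore impose quadratic equations on $w$, but only one for each frequency. We start from a differential system which has nondegenerate solutions exactly when $N\in\cS$, and rewrite it as a set of quadratic equations with distinct frequencies. Further equations force a distinguished unknown $r$ to be very small near all degenerate solutions.

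\subsection{An auxiliary differential system}
By Matiyasevich's theorem \cite{Ma}, there is an integer polynomial $P$ such that $N\in\cS$ if and only if $P(N,\nu_1,\dots,\nu_J)=0$ has an integer solution. After replacing each variable by a difference of two variables, we may assume that for $N\in\cS$ there is a solution in positive integers. Consider the system
\begin{equation}\label{ode}
\begin{gathered}
\eps=\bar\eps,\quad\eps'=0,\qquad\nu_j=\bar\nu_j,\quad\nu_j'=0\quad(0\le j\le J),\\
\tau\nu_0=1,\qquad P(\nu_0,\dots,\nu_J)=0,\qquad|\zeta|^2=1,\qquad\zeta'=i\eps\zeta,\\
\eta_j'=i\eps\nu_j\eta_j,\qquad\eta_j-1=(\zeta-1)(\psi_j+\chi_j),\\
(|\psi_j|^2)'=0,\qquad(|\chi_j|^2)'=0\qquad(1\le j\le J).
\end{gathered}
\end{equation}
Let $y$ be the vector of its complex unknowns, together with one more unknown $\varsigma$, on which nothing is imposed. The \emph{residual} of an equation is the difference of its two sides. Along a smooth curve $y$, we denote by $\operatorname{res}y$ the sum of the moduli of the residuals of \eqref{ode}. We write $[y]=2+|y|$. The next lemma is proved in the Appendix.

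\begin{lem}\label{base}
Let $\tau=1/N$.
\begin{enumerate}[\rm(i)]
\item If $N\in\cS$, then \eqref{ode} has a solution for every constant $\eps>0$. Each of its components other than $\eps$ and $\varsigma$ has the form $A(\eps x)$, where $A$ is smooth, $4\pi$-periodic, independent of $\eps$ and of constant nonzero modulus.
\item There is $q_0$ with the following property. For any $N\notin\cS$ there is a real $C^1$ function $F_0$ such that $|F_0|+|dF_0|\le[y]^{q_0}$ and, along any smooth curve,
\[
F_0(y)'\ge|\eps|^2[y]^{-q_0}-[y]^{q_0}\operatorname{res}y .
\]
\end{enumerate}
\end{lem}

Let $y_0=1,y_1,\dots,y_n$ be all the monomials of degree at most $2+\deg P$ in the components of $y$ and $\bar y$. We introduce unknown functions $f_0,\dots,f_n$ and call \emph{tests} the following expressions:
\begin{itemize}
\item $f_l\bar f_0-f_i\bar f_j$, whenever $y_l=y_i\bar y_j$ as monomials;
\item $(f_l\bar f_l)'$, for $0\le l\le n$;
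\item the residuals of \eqref{ode}, with each monomial $y_l$ replaced by $f_l\bar f_0$.
\end{itemize}
Each test is a sum of terms $cf_i\bar f_j$ and $c(f_i\bar f_j)'$, with $c\in\Z[i][\tau]$. If $y$ solves \eqref{ode} and all its components have constant modulus, then all tests vanish for $f_l=y_l$.

\subsection{Cores}
Number the tests by $e=1,\dots,E$, and number all their terms consecutively by $h=1,2,\dots$. If term $h$ belongs to test $e$ and involves $f_i\bar f_j$, set
\[
l_h^-=(n+1)(E+1)h,\qquad l_h^+=l_h^-+(n+1)e,\qquad\iota(l_h^+)=i,\qquad\iota(l_h^-)=j .
\]
The numbers $l_h^\pm$ are distinct positive multiples of $n+1$. Let $\mathcal L$ consist of them and of $0,\dots,n$. Put $\iota(l)=l$ for $l\le n$, and $l^*=\max\mathcal L$.

A \emph{core} is a system with the unknown functions $Y_0,\dots,Y_{l^*}$ and $Z_l$ $(l\in\mathcal L)$. Its equations are
\begin{gather}
Y_l^2=Y_{l-1}Y_{l+1}\quad(0<l<l^*),\qquad Z_lY_{\iota(l)}=Z_{\iota(l)}Y_l\quad(l\in\mathcal L,\ l>n),\label{c1}\\
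Y_2\bar Y_1=Y_1\bar Y_0,\qquad(Y_2\bar Y_0)'=0,\label{c2}
\end{gather}
together with the vanishing of the tests, where $f_i\bar f_j$ in term $h$ is replaced by $Z_{l_h^+}\bar Z_{l_h^-}$.

We give $Y_l$ the \emph{label} $0$ and the \emph{weight} $2l$, and $Z_l$ the label $\iota(l)$ and the weight $2l+1$. Weights add in products, change sign under conjugation and are unaffected by differentiation. All terms of an equation then have the same weight. The bilinear equations \eqref{c1} have the distinct weights $4l$ and $2(l+\iota(l))+1$. The other equations are sesquilinear and have the distinct weights $2$, $4$ and $2(n+1)e$.

Let $\Pi$ be the product of the moduli of all unknowns of the core. Let $\Delta_0$ be the sum of the moduli of all its residuals, and of the derivatives of those residuals which contain no derivative.

\begin{lem}\label{core}
There is $M\in\N$ with the following property. For any $N\notin\cS$ there is a real $C^1$ function $G_0$ of the values of the unknowns of the core such that, along smooth curves,
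\[
|G_0|+|dG_0|\le K\Pi^M,\qquad G_0'\ge K^{-1}\Pi^{2M}-K\Delta_0^2 .
\]
Here $K$ depends only on a bound for the unknowns and their first derivatives. For $\theta,\kappa\in\R$, the function $G_0$ is unchanged if each unknown of weight $j$ is multiplied by $e^{i(\theta+\kappa j)}$.
\end{lem}

\begin{proof}
Where $\Pi\ne0$, set $\gamma=Y_1/Y_0$ and $f_i=Z_i/Y_i$ for $i\le n$. Define the vector $y$ by $y_l=f_l/f_0$ for those monomials $y_l$ which are components of $y$. It has the stated invariance.

Write $A\equiv B$ if $|A-B|\lesssim\Pi^{-q}\Delta_0$ for some $q$ depending only on the core. Such relations may be multiplied or divided by unknowns and their conjugates. From \eqref{c1} and the first equation in \eqref{c2},
\[
Y_l\equiv Y_0\gamma^l,\qquad Z_l\equiv f_{\iota(l)}Y_l,\qquad|\gamma|^2\equiv1 .
\]
In each of these relations the error is a combination of residuals without derivatives, with coefficients that are Laurent polynomials in the unknowns and their conjugates. So the relations may be differentiated once. In particular $\Re(\gamma'/\gamma)\equiv0$. The second equation in \eqref{c2} gives $|Y_0|'/|Y_0|+\gamma'/\gamma\equiv0$. Hence $|Y_0|'\equiv0$ and $\gamma'\equiv0$. For a term $h$ of test $e$ we then have
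\[
Z_{l_h^+}\bar Z_{l_h^-}\equiv|Y_0|^2\gamma^{(n+1)e}f_i\bar f_j,\qquad(Z_{l_h^+}\bar Z_{l_h^-})'\equiv|Y_0|^2\gamma^{(n+1)e}(f_i\bar f_j)' .
\]
So every test is $\equiv0$. The second group of tests gives $|f_l|'\equiv0$, whence $\Pi'\equiv0$, $(|\psi_j|^2)'\equiv0$ and $(|\chi_j|^2)'\equiv0$. The first group gives $f_l/f_0\equiv y_l$ for all $l$, by induction on the degree. The third group then gives $\operatorname{res}y\equiv0$.

We have $[y]+|\eps|^{-1}\lesssim\Pi^{-1}$. Hence, by Lemma \ref{base}(ii), there is $q\in\N$, independent of the bound on the unknowns, such that $G_0=\Pi^{3q}F_0(y)$ satisfies
\[
|G_0|+|dG_0|\le K\Pi^{2q},\qquad G_0'\ge K^{-1}\Pi^{4q}-K\Pi^{2q}\Delta_0 .
\]
By the first estimate, the extension of $G_0$ by zero to $\{\Pi=0\}$ is of class $C^1$. Young's inequality gives the claim with $M=2q$.
\end{proof}

\subsection{The complete system}
Let $\ell$ be $M$ times the number of unknowns of a core. A \emph{colour} is a monomial of degree $(n+1)\ell$ in $f_0,\dots,f_n$. Each unknown $X$ of the complete system will have a colour and a rational \emph{frequency} $\lambda_X$. Frequencies of products are computed by the same rules as weights.

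We start with an unknown $r$ of colour $(f_0\cdots f_n)^\ell$. For each colour we add two unknowns, called its lower and upper \emph{anchors}. For each anchor $v$, we write its colour as $\beta f_j$ and add a new core, in which the unknowns of label $i$ have colour $\beta f_i$. Let $X_1,\dots,X_\ell$ list each unknown of this core $M$ times. We add new unknowns $r_1,\dots,r_\ell$, depending on $v$, and the equations
\begin{equation}\label{chain}
r_{h-1}v=r_hX_h\qquad(1\le h\le\ell),\qquad\text{where }r_0=r .
\end{equation}
The colour of $r_h$ is chosen so that the products of the colours on the two sides agree. This is possible because the colour of $r$ contains each $f_i$ to the power $\ell$.

Take $\lambda_r$ and $\lambda_v,\theta_v,\kappa_v$, for all anchors $v$, as free parameters. An unknown of weight $j$ in the core of $v$ gets the frequency $\lambda_v+\theta_v+\kappa_vj$, and we set $\lambda_{r_h}=\lambda_{r_{h-1}}+\lambda_v-\lambda_{X_h}$. All terms of an equation then have the same frequency. A \emph{square equation} of $X$ is an equation $X^2=X_-X_+$, where $X_\pm$ have the colour of $X$ and the frequencies $\lambda_X\pm t$, with $t>0$. We require the following property.

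\smallskip
\noindent$(*)$ \emph{Distinct unknowns have distinct frequencies. Distinct equations have distinct positive frequencies. An equation of frequency $2\lambda_X$ is a square equation of $X$.}
\smallskip

In the core of $v$, a bilinear equation of weight $j$ has frequency $2\lambda_v+2\theta_v+\kappa_vj$, and a sesquilinear one has frequency $\kappa_vj$. Modulo multiples of $\kappa_v$, the frequency of $r_h$ is $\lambda_r-h\theta_v$ and that of \eqref{chain} is $\lambda_r+\lambda_v-(h-1)\theta_v$. So no coincidence forbidden by $(*)$ holds identically in the parameters. We choose generic rational parameters with $\lambda_r$ close to $3$, with $\kappa_v$ small and positive, and with $(\lambda_v,\theta_v)$ close to $(2,\frac1{2\ell})$ for lower anchors and to $(4,-\frac1{2\ell})$ for upper anchors. Then $(*)$ holds. Moreover, the frequency of any unknown which is not an anchor lies strictly between those of the two anchors of its colour.

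Next we provide all these unknowns with square equations. We treat one colour at a time, ending with $f_0^{(n+1)\ell}$. Choose a rational $\sigma>0$ such that $4\sigma\Z$ contains the frequencies of all existing unknowns and half the frequencies of all existing equations. Add an unknown of the current colour for each frequency in $\sigma\Z\setminus4\sigma\Z$ between its two anchors. Then give a square equation to each unknown $X$ of this colour which is not an anchor and does not have one yet. We take $t=\sigma$ if $\lambda_X\in2\sigma\Z$ or if $\lambda_X$ is at distance $\sigma$ from one of these anchors, and $t=2\sigma$ otherwise. Property $(*)$ is preserved.

After the last step, the frequencies of the unknowns lie in $\sigma\Z$ and those of the equations lie in $2\sigma\Z$. Let $v$ be the lower anchor of the last colour. We add a final unknown $s$ of this colour, with $\lambda_s=\lambda_v+\sigma/2$, and its square equation with $t=\sigma/2$. Then $(*)$ still holds. In addition, the numbers $\lambda_X+\lambda_s$, $X\ne s$, are distinct and none of them is the frequency of an equation.

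Let $y$ solve \eqref{ode} and have components of constant modulus. Assigning to each unknown the value of its colour at $f_l=y_l$, we obtain a solution of the complete system. For this solution $s=1$, and $r=(y_0\cdots y_n)^\ell$ is a product of powers of the moduli of the components of $y$. We denote by $k\ge1$ the exponent of $|\eps|$ in this product.

\subsection{The matrices $T$ and $R$}
Let $\mathcal P$ be the space of all assignments $z$ of a complex polynomial of degree at most $k$ to each unknown, with $r$ and $s$ constant. We use the supremum norm on $[0,1]$. On $\mathcal P$ we consider the flow
\[
X\mapsto e^{i\lambda_Xt}X(t+\cdot).
\]
The residual of each equation is $q(z,z)$, where $q$ is a bilinear or sesquilinear map with values in the polynomials of degree at most $2k$. We obtain $q$ by taking the first factor of each term from the first argument and the second factor from the second. Set $\Delta(z)=\sum_q\|q(z,z)\|$.

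To have only sesquilinear expressions, we pass to pairs $(z,\hat z)\in\mathcal P\times\mathcal P$. As complex coordinates $\xi=(\xi_\alpha)$ we take the numbers $X^{(j)}(0)$ and the \emph{conjugates} of the numbers $\hat X^{(j)}(0)$. In these coordinates the flow, acting on both factors, is $e^{tT_0}$ with $T_0$ rational. Let $Q$ range over the polynomials
\begin{equation}\label{Q}
\begin{gathered}
q(z,\hat z)\quad(q\text{ bilinear}),\qquad q(z,z)+q(\hat z,\hat z)\quad(q\text{ sesquilinear}),\\
X\hat s-s\hat X\quad(X\ne s).
\end{gathered}
\end{equation}
The flow transforms $Q$ into $e^{i\lambda_Qt}Q(t+\cdot)$. By construction, the numbers $\lambda_Q$ are positive and distinct.

Each $Q(0)$ is a sum of terms $c\,\xi_\alpha\bar\xi_\beta$ with $c\in\Z[i][\tau]$. Let $S\xi\in\C^m$ be the vector formed by all the $\xi_\alpha$ and by one entry $c\,\xi_\alpha+\xi_\beta$ for each such term. Then
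\begin{equation}\label{norm}
|S\xi|^2=\sum_\alpha h_\alpha|\xi_\alpha|^2+2\Re\sum_QQ(0),\qquad h_\alpha=h_\alpha(\tau)\ge1 .
\end{equation}
Since $S^*S\ge I$ for real $\tau$, the matrix $S^+=(S^*S)^{-1}S^*$ is a rational function of $\tau$ without real poles. For $w\in\C^m$, set $\xi=S^+w$ and $w^\perp=w-S\xi$, and let $(z,\hat z)$ be the pair with coordinates $\xi$. We define
\[
Tw=ST_0\xi+w^\perp,\qquad\rr(w)=r\hat s,\qquad\lambda=\lambda_r+\lambda_s .
\]
As $r\hat s$ is of the type $\xi_\alpha\bar\xi_\beta$, we have $\rr(w)=\langle Rw,w\rangle$ with $R$ as required. Clearly $\rr(e^{tT}w)=e^{i\lambda t}\rr(w)$.

\subsection{Proof of (b)}
Let $N\notin\cS$. Denote by $\Pi_v$ and $G_v$ the functions $\Pi$ and $G_0$ for the core of the anchor $v$. For $z\in\mathcal P$ set
\[
G(z)=\sum_v\int_0^1G_v(z(t))dt,\qquad\mathcal R(z)^2=\sum_v\int_0^1\Pi_v(z(t))^{2M}dt .
\]
Let $\dot G$ be the derivative of $G$ along the flow. By Lemma \ref{core}, on any bounded subset of $\mathcal P$,
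\begin{equation}\label{G}
|G|+|dG|\le K\mathcal R,\qquad\dot G\ge K^{-1}\mathcal R^2-K\Delta^2 .
\end{equation}

We claim that, on any compact subset of $\mathcal P\setminus\{0\}$,
\begin{equation}\label{r}
|r|\lesssim\Delta(z)+\mathcal R(z).
\end{equation}
If all anchors vanish and all square equations hold, then $z=0$, by induction on the frequency within each colour. These equations do not contain $\tau$, so compactness gives $\Delta(z)+\max_v\|v\|\gtrsim1$. On the other hand, \eqref{chain} yields $rv^\ell=r_\ell X_1\cdots X_\ell+O(\Delta(z))$. Taking norms in $L^2(0,1)$ we get $|r|\,\|v\|^\ell\lesssim\mathcal R(z)+\Delta(z)$, and \eqref{r} follows.

Now let $w\in\Sp$ and set $\mathcal D^2=\int_0^1(|e^{tT}w|^2-1)^2dt$. By \eqref{norm}, $|e^{tT}w|^2-1$ is the sum of a polynomial in $t$ of degree at most $2k$ and of
\[
2\Re\sum_Qe^{i\lambda_Qt}Q(t)+e^{2t}|w^\perp|^2 .
\]
The functions $t^j$, $t^je^{\pm i\lambda_Qt}$ and $e^{2t}$ are linearly independent. Therefore
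\begin{equation}\label{obs}
|w^\perp|^2+\sum_Q\|Q\|\lesssim\mathcal D .
\end{equation}
In particular $\hat sz-s\hat z=O(\mathcal D)$. We deduce that
\begin{equation}\label{mirror}
|\hat s|\Delta(z)+|s|\Delta(\hat z)\lesssim\mathcal D .
\end{equation}
Indeed, if $q$ is bilinear, then $\hat sq(z,z)=sq(z,\hat z)+O(\mathcal D)=O(\mathcal D)$, and likewise $sq(\hat z,\hat z)=O(\mathcal D)$. If $q$ is sesquilinear, we may assume by symmetry that $|\hat s|\le|s|$ and $s\ne0$. Then
\[
q(\hat z,\hat z)=|\hat s/s|^2q(z,z)+O(\mathcal D/|s|).
\]
As $q(z,z)+q(\hat z,\hat z)=O(\mathcal D)$, both summands are $O(\mathcal D/|s|)$. This proves \eqref{mirror}.

Set $\mathcal R_*=|\hat s|\mathcal R(z)+|s|\mathcal R(\hat z)$. If $\mathcal D$ is small, then $\|z\|\gtrsim1$ or $\|\hat z\|\gtrsim1$, by \eqref{obs}. Since $\rr(w)=r\hat s=s\hat r+O(\mathcal D)$, estimates \eqref{r} and \eqref{mirror} give
\begin{equation}\label{reward}
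|\rr(w)|\lesssim\mathcal D+\mathcal R_* .
\end{equation}
If $\mathcal D\gtrsim1$, this estimate is trivial. Finally, for $\eta>0$ let
\[
F(w)=\int_0^1(1-t)(|e^{tT}w|^2-1)^2dt+\eta\big(|\hat s|^2G(z)+|s|^2G(\hat z)\big).
\]
On $\Sp$, the derivative of the first term in the direction $Tw$ equals $\mathcal D^2$, by an integration by parts. The numbers $|s|$ and $|\hat s|$ are constant along the flow. Hence, by \eqref{G} and \eqref{mirror}, for a small $\eta$ independent of $N$ we have on $\Sp$
\[
dF(w)Tw\gtrsim\mathcal D^2+\mathcal R_*^2,\qquad|F|+|dF|\lesssim\mathcal D+\mathcal R_* .
\]
Together with \eqref{reward}, this proves \eqref{no}.\qed

\subsection{Proof of (a)}
Fix $N\in\cS$. Take the solution of Lemma \ref{base}(i), with $\eps$ small and $\varsigma(x)=e^{i\vartheta(\eps x)}$. The real function $\Theta=\vartheta'$ will be a polynomial in $\eps$ with smooth $4\pi$-periodic coefficients. In the corresponding solution of the complete system, each unknown has the form
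\[
X(x)=\eps^{a_X}e^{ib_X\vartheta(\eps x)}A_X(\eps x).
\]
Here $a_X\ge0$ and $b_X$ are integers, and $A_X$ is a fixed smooth $4\pi$-periodic function of constant nonzero modulus.

Let $z(x)\in\mathcal P$ consist of the Taylor polynomials of order $k$ of the functions $t\mapsto e^{i\lambda_Xx}X(x+t)$. Let $\xi(x)$ be the coordinates of $(z(x),z(x))$. Then $\xi'-T_0\xi$ contains only the derivatives $X^{(k+1)}$, so it is $O(\eps^{k+1})$, uniformly in $x$. All the numbers $Q(0)$ vanish, because the equations involve derivatives of order at most one. By \eqref{norm},
\[
|S\xi(x)|^2=h_0(\eps)+\eps^2\mathcal H(\eps x),
\]
where $h_0$ is a polynomial with $h_0(0)>0$ and, with positive constants $h_{X,j}$,
\[
\mathcal H=\sum_{X\neq r,s}\sum_{j=1}^kh_{X,j}\,\eps^{2(a_X+j-1)}\big|(D+ib_X\Theta)^jA_X\big|^2 .
\]

We choose $\Theta$ so that $\mathcal H$ is almost constant. For $\eps=0$ the last expression is $e_2\Theta^2+e_1\Theta+e_0$, with smooth periodic coefficients. Moreover $e_2$ is a positive constant, since some unknowns are equal to $\varsigma$. Fix a constant $\Lambda>\max e_0$, and let $\Theta_0$ be the larger root of $e_2\Theta^2+e_1\Theta+e_0=\Lambda$. It is smooth and periodic, and $2e_2\Theta_0+e_1>0$.

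Put $\Theta=\sum_{j=0}^k\eps^j\Theta_j$. For $1\le j\le k$, the coefficient of $\eps^j$ in $\mathcal H$ is $(2e_2\Theta_0+e_1)\Theta_j$ plus a smooth periodic function determined by $\Theta_0,\dots,\Theta_{j-1}$. So we can choose the $\Theta_j$ recursively in such a way that $\mathcal H=\Lambda+O(\eps^{k+1})$ in $C^1_b(\R)$.

The curve $w=S\xi/|S\xi|$ then satisfies, uniformly in $x$ as $\eps\to0^+$,
\[
w'-Tw=O(\eps^{k+1}),\qquad\rr(w)=\eps^k(\kappa+o(1))e^{i\lambda x},
\]
with a constant $\kappa>0$. Given a bump $\varphi_0$ and $\eta>0$, take
\[
\varphi(x)=\varphi_0(\eps^{k+1}x)\exp(\eta\eps^k\sin\lambda x).
\]
The left-hand side of \eqref{yes} minus the right-hand side equals
\[
\frac{\eps^{k-1}}2\Big(\eta\lambda(\kappa-K\eta\lambda)\int_\R\varphi_0^2\,dx+o(1)\Big).
\]
This is positive if $\eta<\kappa/(K\lambda)$ and $\eps$ is small.\qed

\appendix
\section{Proof of Lemma \ref{base}}

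(i) Let $\nu_0=N$, and let $\nu_1,\dots,\nu_J$ be positive integers with $P(\nu_0,\dots,\nu_J)=0$. With $t=\eps x$, set $\zeta=e^{it}$, $\eta_j=e^{i\nu_jt}$ and
\[
\psi_j,\ \chi_j=e^{i(\nu_j-1)t/2}\Big(d_j\pm i\sqrt{\nu_j^2-d_j^2}\Big),\qquad d_j=\frac{\sin(\nu_jt/2)}{2\sin(t/2)} .
\]
The function $d_j$ is a trigonometric polynomial in $t/2$, and $|d_j|\le\nu_j/2$. So $\psi_j$ and $\chi_j$ are smooth and have modulus $\nu_j$. Their sum is $(\eta_j-1)/(\zeta-1)$.

(ii) Below, $q$ denotes various exponents which depend only on $P$. Write $\alpha_j=\Re\nu_j$. Let $\Psi_t$ be the flow which multiplies $\zeta$ by $e^{it}$ and $\eta_j$ by $e^{i\alpha_jt}$, and fixes the other components of $y$. It preserves $|y|$. Consider the $C^1$ function
\begin{align*}
f(y)={}&(|\zeta|^2-1)^2+(\tau\alpha_0-1)^2+P(\alpha_0,\dots,\alpha_J)^2\\
&+\sum_{j=1}^J\Big(|\eta_j-1|^2-2|\zeta-1|^2(|\psi_j|^2+|\chi_j|^2)\Big)_+^2 .
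\end{align*}
It satisfies $f+|df|\le[y]^q$ and $f\le[y]^q\operatorname{res}y$. We claim that, for every $y$,
\begin{equation}\label{lower}
\int_0^{4\pi}f(\Psi_ty)dt\ge[y]^{-q}.
\end{equation}
The integrand is nonnegative and has Lipschitz constant at most $[y]^q$. So it suffices to bound its maximum $\mu$ from below in the same way, and we may assume that $\mu\le1/4$.

Then $N\le2\alpha_0\le2|y|$ and $|\alpha_0-N|\le2|y|\mu^{1/2}$. Choose $t_0\in[0,2\pi)$ with $e^{it_0}\zeta=|\zeta|$. For $t=t_0$ and $t=t_0+2\pi$ we have $|e^{it}\zeta-1|\le\mu^{1/2}$, and hence
\[
|e^{i\alpha_jt}\eta_j-1|^2\le\mu^{1/2}+2|y|^2\mu\le[y]^2\mu^{1/2}.
\]
Comparing the two times gives $|e^{2\pi i\alpha_j}-1|\le2[y]\mu^{1/4}$. So each $\alpha_j$, $j\ge1$, is within $2[y]\mu^{1/4}$ of an integer $n_j$. Since $N\notin\cS$,
\[
1\le|P(N,n_1,\dots,n_J)|\le\mu^{1/2}+[y]^q\mu^{1/4},
\]
and \eqref{lower} follows.

Now set
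\[
I(y)=\int_0^{4\pi}(4\pi-t)f(\Psi_ty)dt,\qquad F_0(y)=(\Re\eps)\,I(y).
\]
Then $|F_0|+|dF_0|\le[y]^q$. By an integration by parts, the derivative of $I$ along the flow is $\int_0^{4\pi}f(\Psi_ty)dt-4\pi f(y)$. Moreover, $I$ is a $C^1$ function of $\zeta,\eta_j,\nu_j,|\psi_j|^2,|\chi_j|^2$, with derivatives bounded by $[y]^q$. Along any curve, the derivatives of these variables differ from $\Re\eps$ times their derivatives along the flow by at most $[y]^q\operatorname{res}y$. Therefore
\[
F_0(y)'\ge(\Re\eps)^2\int_0^{4\pi}f(\Psi_ty)dt-[y]^q\operatorname{res}y .
\]
Since $(\Re\eps)^2\ge|\eps|^2-|y|\operatorname{res}y$, the claim follows from \eqref{lower}.\qed

\end{document}
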